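\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\xp}{\xi_{\rm p}}
\newcommand{\xt}{\xi_\theta}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1.} {\it #2}\par\smallskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\begin{document}
\title{Exact Scaling of the Forest-Fire Model at Critical Immunity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the steady-state scaling of the two-dimensional forest-fire model
at and near its critical immunity. With lightning rate $f$ and growth rate $p$,
the cutoff in fire size is of order $(p/f)/\ln(p/f)$. The correlation length,
the density of empty sites and the width of the crossover region are expressed,
up to constant factors, through arm probabilities of ordinary percolation. The
standard percolation exponents then give $\lambda_c=1$, $\nu_c=48/91$,
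$\gamma_c=86/91$, $1/\delta_c=5/91$ and $\phi=36/91$. These values differ from
the published numerical estimates. We give proofs for the full dynamics,
including regrowth.
\end{abstract}
\maketitle

Slowly driven systems that relax through avalanches of all sizes are said to
show self-organized criticality (SOC) \cite{btw}. A standard example is the
forest-fire model \cite{ds}. Drossel, Clar and Schwabl \cite{dcs} added to it an
immunity $g$, the probability that a fire fails to pass between two neighboring
trees. They found a second kind of critical behavior at $g_c=1/2$, where fires
resemble percolation clusters, and described the crossover to SOC by a scaling
ansatz. The exponents that govern the dependence on the lightning rate were
taken from simulations. In this paper we derive this dependence. It contains no
new independent exponent, but it does contain a logarithm, whose size matches
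the discrepancy between the exact and the measured values.

We consider the model on an $N\times N$ square lattice with periodic boundary
conditions, in the limit where fires are instantaneous. Time is measured in
units of $1/p$, and $\theta=f/p$. The rules are:
\begin{enumerate}
\item Each empty site becomes a tree at rate 1.
\item Each site is struck by lightning at rate $\theta$.
\item At each stroke a new bond configuration $\omega$ is drawn, every bond
being open with probability $1-g$. If the struck site is a tree, all trees
joined to it by open bonds between trees become empty sites.
\end{enumerate}
Rule 3 is the spreading rule of \cite{dcs}, since a fire tests each bond at most
once. This finite Markov chain has a unique steady state. Let ${\cal C}$ be the
set burnt by a stroke at the origin in that state, $S=|{\cal C}|$, and
$G(x)=P(x\in{\cal C})$. The balance of growth and burning gives the density of
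empty sites, $\rho_e=\theta\,ES$. The mean fire size, the cutoff size and the
correlation length are
\[
\bar s=\frac{ES}{1-\rho_e},\qquad s_{\max}=\frac{ES^2}{ES},\qquad
\xi^2=\frac{\sum_x|x|^2G(x)}{\sum_xG(x)} .
\]
At $g=g_c$ one defines exponents by $s_{\max}\sim\theta^{-\lambda_c}$,
$\xi\sim\theta^{-\nu_c}$, $\bar s\sim\theta^{-\gamma_c}$ and
$\rho_e\sim\theta^{1/\delta_c}$. The crossover takes place at
$|g-g_c|\sim\theta^{\phi}$. The estimates of \cite{dcs} (see also the review
\cite{rev}) are
\begin{equation}
\lambda_c=0.92(3),\quad \nu_c=0.484(2),\quad \gamma_c=0.84(2),\quad
1/\delta_c=0.15(1), \label{old}
\end{equation}
and the relation $\phi=\nu_c/\nu_{\rm perc}$ proposed there gives
$\phi\approx0.36$.

We know of no later derivation of these exponents. At $g=0$, larger simulations
have cast doubt on simple scaling \cite{gp}. The steady state is understood in
one dimension, where the regrowth time produces a logarithm \cite{oned}.
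Rigorous work in the plane has mainly concerned forests without immunity that
start empty, near the time at which they first percolate \cite{bb,bn}.

To state the result, let $B(x,r)$ be the box of radius $r$ around $x$ in the
maximum norm $|\cdot|$, and $A(x;u,v)$ the annulus between radii $u$ and $v$. We
omit $x$ when it is the origin. For critical bond percolation, let $\pi(u,v)$ be
the probability of an open crossing of $A(u,v)$, and $\pi_4(u,v)$ that of four
crossings that are alternately open and dual. Both are 1 if $u\ge v$. Put
$\pi(r)=\pi(0,r)$ and $M(r)=r^2\pi(r)$, the typical mass of a cluster of radius
$r$. The percolation correlation length $\xp$ is the smallest size at which the
probability that $\omega$ crosses a square leaves $[1/10,9/10]$. It is infinite
at $g_c$. Finally, let
\begin{equation}
\xt=\min\{r\ge2:\ \theta M(r)\ln r\ge1\},\qquad \ell=\min(\xt,\xp).
\label{len}
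\end{equation}
The letters $c,C$ denote positive constants independent of $\theta$, $g$ and
$N$, and $\asymp$ means equality up to such factors.

\stm{Theorem}{There is a constant $K_0$ such that the following holds if
$\theta$ and $|g-g_c|$ are small enough and $N\ge K_0\xt$.

(i) For $|x|$ and $r$ between $1$ and $c\ell$,
\begin{equation}
G(x)\asymp\pi(|x|)^2,\qquad P(S\ge M(r))\asymp\pi(r). \label{small}
\end{equation}
Moreover,
\begin{equation}
\rho_e\le C\pi(\ell)/\ln\ell . \label{rho}
\end{equation}

(ii) If $g\ge g_c$ or $\xp\ge K_0\xt$, then for $0\le r\le|x|/2$
\begin{equation}
P({\cal C}\text{ meets }B(x,r))\le C\pi(|x|)\,\pi(r,|x|)\,e^{-c|x|/\ell},
\label{cut}
\end{equation}
and for each fixed integer $k\ge1$
\begin{equation}
\xi\asymp\ell,\qquad ES^k\asymp\pi(\ell)M(\ell)^k. \label{mom}
\end{equation}

(iii) Fix any values of $C$ and $c$ in Eq.~(\ref{cut}). If $g<g_c$ and
$\xt/\xp$ is large enough, then Eq.~(\ref{cut}) with $\xt$ in place of $\ell$ is
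violated for some $x$ and $r$.}

At the critical immunity, and whenever $\xp\ge K_0\xt$, we therefore have
\begin{equation}
s_{\max}\asymp\frac1{\theta\ln(1/\theta)},\qquad \xi\asymp\xt,\qquad
\rho_e\asymp\theta\bar s\asymp\frac{\pi(\xt)}{\ln(1/\theta)} . \label{main}
\end{equation}
The critical behavior ends at $\xp\asymp\xt$ on both sides of $g_c$, by (ii) for
$g>g_c$ and by (iii) for $g<g_c$. Kesten's relation
$|g-g_c|\,\xp^2\pi_4(1,\xp)\asymp1$ \cite{kn} thus places the crossover at
\begin{equation}
|g-g_c|\asymp 1/[\xt^2\,\pi_4(1,\xt)]. \label{win}
\end{equation}

No values of percolation exponents enter these statements. They imply
$\lambda_c=1$ and, because $\pi$ decays at least as a power, that $\xi$ grows
with an exponent strictly above $1/2$. Both conclusions differ from
Eq.~(\ref{old}). For the other numbers we insert $\pi(r)=r^{-5/48+o(1)}$ and
$\nu_{\rm perc}=4/3$, the percolation values also used in \cite{dcs}. (On the
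triangular lattice these were deduced from convergence to SLE$_6$ \cite{sle}.
For that convergence on the square lattice see the recent preprint \cite{oai}.)
This gives
\begin{equation}
\lambda_c=1,\quad \nu_c=\frac{48}{91},\quad \gamma_c=\frac{86}{91},\quad
\frac1{\delta_c}=\frac5{91},\quad \phi=\frac{36}{91}. \label{new}
\end{equation}

The following picture guides the proof. A box of size $r$ in a dense forest
produces fires of radius $r$ at rate $\theta M(r)$. The trace of such a fire has
dimension $91/48$, and the pivotal bonds of a later fire have dimension $3/4$.
The sum exceeds 2, so the trace obstructs later fires even when only a fraction
$r^{-\kappa}$ of it is still empty, for some $\kappa>0$. It therefore acts for a
time of order $\ln r$, and obstructions become common when
$\theta M(r)\ln r\approx1$. The difficulty is that the earlier fire was itself
obstructed, and may have been thin. We resolve it by an alternative that holds
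for an arbitrary set of empty sites: either a box obstructs fires already, or a
fire that enters it has a fair chance to leave a lasting obstruction.

We use the FKG and BK inequalities and the following known facts. Statements
(a)--(c) hold for $\omega$ on all lengths up to a fixed multiple of $\xp$, with
constants depending on that multiple. Lengths are rounded to integers without
comment.

(a) Open and dual crossings of rectangles of fixed shape have probability at
least $c$ (RSW). One-arm and four-arm probabilities are comparable to $\pi$ and
$\pi_4$, and $\pi(u,w)\asymp\pi(u,v)\pi(v,w)$ for $u\le v\le w$, and likewise
for $\pi_4$. Requiring the four arms to end in prescribed separated zones costs
a constant factor \cite{kn}. For some $a\in(0,1/2]$,
$c(u/v)^{1/2}\le\pi(u,v)\le C(u/v)^a$ when $1\le u\le v$ \cite{bk}.

(b) Five arms in the order open, open, dual, open, dual have probability
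$\asymp(u/v)^2$. By Reimer's inequality, six arms in the order open, open, dual,
open, open, dual have probability at most $C(u/v)^{2+a}$ \cite{kn}. Beffara's
inequality \cite{gps} bounds the five-arm probability by
$C(u/v)^{3\kappa}\pi\pi_4$ for some $\kappa\in(0,1/2)$, which we now fix. Hence
\begin{equation}
\pi(u,v)\,\pi_4(u,v)\ge c\,(u/v)^{2-3\kappa}. \label{five}
\end{equation}

(c) For each $\zeta>0$ there is $\zeta'>0$ such that, for large $v$ and with
probability at least $1-\zeta$, the interfaces crossing $A(v,2v)$ have inner
endpoints at least $\zeta'v$ apart. Given four interfaces stopped on
$\partial B(v)$ with endpoints this far apart, the open and dual paths bordering
them extend to prescribed zones on $\partial B(v/2)$ with conditional
probability at least $c(\zeta')$ \cite{sep}.

(d) For $g>g_c$, $\omega$ crosses $A(v,2v)$ with probability at most
$Ce^{-cv/\xp}$. For $g<g_c$, the infinite cluster has density
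$\asymp\pi(\xp)$ \cite{kn}.

(e) For $v\le\xp$, the number of sites of $B(4v)$ connected to distance $v$ has
$k$th moment at most $C_kM(v)^k$. The number connected to the origin has $k$th
moment at most $C_k\pi(v)M(v)^k$ \cite{vol}. Covering $B(jv)$ by such boxes
gives the bound $C_k\pi(v)[j^2M(v)]^k$ for the latter number in $B(jv)$.

(f) Let $U^+,V^+$ be increasing events and $U^-,V^-$ decreasing events. Suppose
that $V^\pm$ depend on disjoint sets of bonds $Z^\pm$, and that $U^\pm$ does not
depend on $Z^\mp$. Then
$P(U^+\cap U^-\cap V^+\cap V^-)\ge P(U^+\cap U^-)P(V^+)P(V^-)$ \cite{kn}. By
{\it gluing} we mean the use of this inequality with open RSW crossings in $Z^+$
and dual ones in $Z^-$.

The first four lemmas concern a fixed set $H$ of empty sites. Let $\omega^H$ be
obtained from $\omega$ by closing every bond that touches $H$, so that fires are
clusters of $\omega^H$. Let $X(x,u)$ be the event that
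\begin{itemize}
\item $\omega$ has an open horizontal crossing of $x+[-3u,3u]\times[-u,u]$, and
\item $\omega^{H\cap B(x,u)}$ has a dual vertical crossing of
$x+[-u,u]\times[-3u,3u]$.
\end{itemize}
The two crossings can meet only at a bond that touches $H\cap B(x,u)$. We call
$B(x,u)$ an {\it $\epsilon$-obstacle} if $P(X(x,u))\ge\epsilon$. This property
is preserved when $H$ is enlarged. A box of radius $u$ that contains an empty
site is a $c(u)$-obstacle, as one sees by prescribing two straight paths. We
first show that small obstacles combine to form a large one.

\stm{Lemma 1}{Let $B(x_i,u_i)$ be $\epsilon$-obstacles with $x_i\in B(r/2)$ and
$1\le u_i\le r/100$. For weights $w_i\ge0$ with sum $1$, put
\[
I=\sum_{i,j}\frac{w_iw_j}{\pi_4(d_{ij},r)},\qquad
d_{ij}=\max(|x_i-x_j|,u_i,u_j).
\]
Then $B(r)$ is a $(c\epsilon^2/I)$-obstacle. In particular, if a fraction $b$ of
the sites of $B(r/2)$ are centers of such obstacles, $B(r)$ is a
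$cb\epsilon^2$-obstacle.}

\pf Let $Y_i$ be the event $X(0,r)$ with $H$ replaced by $H\cap B(x_i,u_i)$. It
implies $X(0,r)$. Take four separated arms from $B(x_i,6u_i)$ to the four ends
of the large cross, and glue them to the four ends of $X(x_i,u_i)$. This gives
$P(Y_i)\ge c\epsilon\pi_4(u_i,r)$. Conversely, $Y_i$ forces four alternating
arms of $\omega$ across $A(x_i;2u_i,r/2)$. Hence
\[
P(Y_i\cap Y_j)\le C\pi_4(u_i,r)\pi_4(u_j,r)/\pi_4(d_{ij},r).
\]
For $|x_i-x_j|\ge8\max(u_i,u_j)$ this follows from three disjoint annuli, one
around each box and one around both. Otherwise the arms of the smaller box
suffice. The variable $Z=\sum_iw_i1_{Y_i}/\pi_4(u_i,r)$ thus has
$EZ\ge c\epsilon$ and $EZ^2\le CI$, and $P(Z>0)\ge(EZ)^2/EZ^2$. For the last
statement use equal weights, for which Eq.~(\ref{five}) gives $I\le C/b$. \eop

A region filled with obstacles stops fires, however weak each obstacle is. The
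proof combines the inequality of \cite{osss}, used as in \cite{drt}, with a
comparison of pivotal events in the manner of \cite{ag}.

\stm{Lemma 2}{Given $\epsilon,\eta>0$, the following holds for all large $K$ and
$r$ with $R=Kr\le\xp$. If $B(b,r)$ is an $\epsilon$-obstacle for every
$b\in r\mathbb Z^2\cap B(3R)$, then $\omega^H$ crosses $A(R,2R)$ with
probability at most $\eta$.}

\pf Constants may depend on $\epsilon$ here, but not on $K$. It suffices to
bound the probability of a horizontal crossing of $[R,2R]\times[-2R,2R]$, the
three rotated cases being the same. Move the vertical sides of this rectangle
inward, and the horizontal sides outward, by independent uniform distances in
$[0,R/4]$. This makes crossing easier. Attach to each $b$ a switch, which is on
with probability $h$. Retain only those sites of $H$ that lie in some $B(b,r)$
whose switch is on. Let $\Phi(h)$ be the crossing probability, averaged over the
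rectangles. Put $n=K^{a/3}$ and take $h\le n^{-2}$.

For a fixed rectangle, the crossing indicator is a function of independent
variables: the switches, and the configurations $\omega_b$ in the tiles
$b+[0,r)^2$. The influence of a variable is the probability that resampling it
changes the outcome. By \cite{osss}, if an algorithm determines the outcome and
reads each variable with probability at most $\chi$, the variance is at most
$\chi$ times the sum of the influences. Exploring the clusters that meet a
uniformly chosen vertical line gives $\chi\le CK^{-a}=Cn^{-3}$, since they are
contained in clusters of $\omega$. By RSW for dual paths, the variance is at
least $c$ times the crossing probability. Let $p_b$ be the probability that
switch $b$ is pivotal. The influence of that switch is at most $p_b$, and the
average of $\sum_bp_b$ is $-\Phi'$.

There are at most $CKn$ tiles within $2nr$ of the sides. If resampling one of
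them changes the outcome, then so does moving the nearby side inward by $3nr$,
in one of the two configurations. The outcome is monotone in the position of
each side, so this has average probability at most $Cn/K$. These tiles
contribute at most $Cn^2$.

For any other tile $b$ in the rectangle, turn off the switches within $2nr$ of
$b$, one at a time. They are all off with probability at least $c$. The outcome
therefore changes during this operation with probability at most
$Ch\sum_{|b'-b|\le2nr}p_{b'}$. Summed over $b$, this is at most $C\sum_bp_b$.

It remains to bound the influence of $\omega_b$ under the law $P^0$ in which
these switches are off. Let $E_j$ be the event that the interfaces from the four
corners of the rectangle all reach $B(b,v_j)$, where $v_j=2^{j+5}r$. The pairing
of the corners determines the outcome, so the influence is at most $P^0(E_0)$.
Suppose $v_{j+1}\le nr$, and stop the interfaces on $\partial B(b,v_j)$. If
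their endpoints are $\zeta'v_j$ apart, extend the bordering paths by (c),
continue them by RSW through four disjoint sectors, and glue them to $X(b,r)$.
This makes switch $b$ pivotal. It has conditional probability at least
$c(\zeta')2^{-C_0j}$, with $C_0$ independent of $\zeta$. If the endpoints are
closer, the exceptional event of (c) occurs in $A(b;v_j,v_{j+1})$, and that
event is independent of $E_{j+1}$. Thus
\[
P^0(E_j)\le C(\zeta)\,2^{C_0j}p_b+\zeta P^0(E_{j+1}).
\]
We take $\zeta=\min(2^{-C_0-1},2^{-6/a})$ and iterate until $v_j$ is of order
$nr$. The result is $P^0(E_0)\le Cp_b+CK^{-2}$.

Adding the contributions gives $cn^3\Phi\le-\Phi'+Cn^2$. Hence
$\Phi(1)\le\Phi(n^{-2})\le e^{-cn}+C/n$, which is small for large $K$. \eop

In the opposite situation, where there are no obstacles, connections survive.

\stm{Lemma 3}{There is $c_1>0$ with the following property. For every $K\ge4$
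there are $K'$ and $\epsilon>0$ such that, if $u\ge1$, $K'u\le\xp$ and no
$B(x,v)$ with $v\le K'u$ is an $\epsilon$-obstacle, then $\omega^H$ has an open
circuit in $A(x;u,2u)$ with probability at least $c_1$, and crosses
$A(x;u,2Ku)$ with probability at least $c_1\pi(u,Ku)$.}

\pf Take $x=0$. We may assume $u\ge u_0(K)$, because for large $K'$ and small
$\epsilon$ the hypothesis excludes empty sites in $B(4Ku_0)$.

Let $Q$ be a fixed polygon with four marked sides, dilated by $u$, and fix
$\eta'>0$. Let $X_Q$ be the event that $\omega$ has an open path in $Q$ between
two opposite sides and $\omega^H$ has a dual path between the other two, each
path staying $\eta'u$ away from the sides it does not join. A homeomorphism of
the plane with compact support turns $Q$ into a square, with the two paths in
the two bars of a cross. We can therefore glue them, along four disjoint tubes,
to the ends of a larger cross. For large $K'$ this gives
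\begin{equation}
P(X_Q)\le C(Q,\eta',K')\,P(X(0,K'u))\le C(Q,\eta',K')\,\epsilon. \label{quad}
\end{equation}
Take $Q=[-3u,3u]\times[u,2u]$. If $\omega$ crosses the middle half of this strip
lengthwise, then either $X_Q$ occurs or $\omega^H$ crosses
$[-2u,2u]\times[u,2u]$ lengthwise. RSW and FKG now give the circuit.

For the radial crossing we must cut the annulus open. With probability at least
$c\pi(u,Ku)$, $\omega$ crosses $A(u/4,4Ku)$. Choose an open crossing $\gamma$
that can be divided into the fewest consecutive pieces of diameter at most
$u/40$. Erasing loops does not increase this number, so we take $\gamma$
self-avoiding. Suppose that sites $y,z$ of $\gamma$ in $A(u/3,7Ku/2)$ satisfy
$|y-z|\le3\eta u$, while the part of $\gamma$ between them has diameter at least
$u/4$. Then $y$ and $z$ are not connected inside $B(y,u/80)$, since such a
shortcut would replace at least eight pieces by one. Each has two open arms
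along $\gamma$, and two dual arms separate these pairs. By (b), the probability
that this happens anywhere is at most $CK^2\eta^a$. We choose $\eta=\eta(K)$ so
that this removes at most half of the probability of the crossing.

Assume there is no such pair, and tile $A(u/2,3Ku)$ by squares of side $\eta u$.
The squares meeting $\gamma$ contain no circuit around the origin, even with
diagonal steps. Otherwise we could choose points of $\gamma$ along that circuit
and join successive ones by parts of $\gamma$ of diameter less than $u/4$. This
would be a closed walk on the simple arc $\gamma$ with nonzero winding number,
which is impossible. So a simple path of squares that miss $\gamma$ crosses the
annulus. Removing a strip of width $\eta u/2$ along its center line leaves a
polygon $Q$ whose inner and outer sides are joined by $\gamma$. If $\omega^H$
does not cross $A(u,2Ku)$, it has a dual circuit there, which contains an arc in
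$Q$ between the two sides of the strip. Then $X_Q$ occurs. The number of shapes
of $Q$ depends only on $K$, so Eq.~(\ref{quad}) completes the proof when
$\epsilon$ is small. \eop

We can now prove the alternative announced above.

\stm{Lemma 4}{There are $\epsilon_*,\beta>0$ such that the following holds for
large $r\le\xp$. Call $B(\beta r)$ the core of $B(r)$. If the core is empty,
$B(r)$ is an $\epsilon_*$-obstacle. If $B(r)$ is not an $\epsilon_*$-obstacle,
there is an increasing event ${\cal G}$ in $B(r)$, of probability at least $c$,
on which some set $W$ has two properties. Every cluster of $\omega^H$ joining
the core to $\partial B(r)$ contains $W$. If each site of $W$ is kept
independently with probability $r^{-\kappa}$, then with probability at least $c$
the box $B(r)$ is an $\epsilon_*$-obstacle for the kept set.}

\pf Choose $K$ in Lemma 3 with $K^{-\kappa}\le c_1^2$. Put $\beta=1/(1000K')$
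and $r'=\beta r$. Call a site $x$ of the core {\it free} if no $B(x,v)$ with
$v\le r/100$ is an $\epsilon$-obstacle. If half of the core is not free, or if
the core is empty, Lemma 1 shows that $B(r)$ is a $c$-obstacle. We take
$\epsilon_*$ below this constant, and may assume that the number $n$ of free
sites is at least $cr^2$.

For free $x$, let $a_x(u,v)$ be the probability that $\omega^H$ crosses
$A(x;u,v)$. Joining the crossings and circuits of Lemma 3 at the scales $K^iu$
by FKG gives
\begin{equation}
a_x(u,v)\ge c\,(u/v)^\kappa\pi(u,v),\qquad 1\le u\le v\le10r'. \label{arm}
\end{equation}
Let $E_x$ be the event that $x$ is connected to distance $10r'$ in $\omega^H$.
For free $x,y$ at distance $d\ge12$, independence gives
\[
P(E_x\cap E_y)\le a_x(0,d/3)\,a_x(2d,10r')\,a_y(0,d/3).
\]
Using circuits and a crossing of $A(x;d/6,4d)$, we also have
$P(E_x)\ge ca_x(0,d/3)a_x(2d,10r')$ and
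$P(E_y)\ge ca_y(0,d/3)a_y(d/6,10r')$. With Eq.~(\ref{arm}),
\begin{equation}
P(E_x\cap E_y)\le CP(E_x)P(E_y)\,(r/d)^\kappa/\pi(d,r). \label{two}
\end{equation}
For $d=\max(|x-y|,1)<12$ the same bound follows directly from Eq.~(\ref{arm}).

Let $W$ be the set of free $x$ for which $E_x$ occurs. Give them weights
$w_x=1/[nP(E_x)]$, and put
\[
J=\sum_{x,y\in W}w_xw_y\,(r/d)^\kappa/\pi_4(d,r).
\]
By Eqs.~(\ref{two}) and (\ref{five}),
$EJ\le Cr^{-4}\sum_{x,y\in B(r)}(r/d)^{2-\kappa}\le C$. The total weight has
mean 1, and its square is at most $J$. By the Paley--Zygmund and Markov
inequalities, with probability at least $c$ the total weight exceeds $1/2$ and
$J\le C$.

Let ${\cal G}$ be the event that $W$ carries some weights of sum 1 with
$J\le4C$, and that $\omega^H$ has an open circuit in $A(x_0;4r',8r')$, for one
fixed free site $x_0$. Both conditions are increasing, so $P({\cal G})\ge c$.
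The circuit joins $W$ to every path from the core to $\partial B(r)$.

Now thin $W$ and multiply the remaining weights by $r^\kappa$. The mean total
weight stays 1. In the sum $I$ of Lemma 1, with all $u_i=1$, the off-diagonal
terms keep their means and the diagonal terms gain a factor $r^\kappa$. Hence
the mean of $I$ is at most $J$. As before, with probability at least $c$ the
total weight exceeds $1/2$ and $I\le C$. Lemma 1 then makes $B(r)$ a
$c$-obstacle. This constant does not depend on $\epsilon_*$, so we can take
$\epsilon_*$ below it. \eop

We turn to the dynamics. From now on ``obstacle'' means $\epsilon_*$-obstacle. A
{\it driven forest} in a box $\Lambda$ follows rules 1--3 on the sites and bonds
of $\Lambda$, from an arbitrary initial state. In addition, sites of
$\partial\Lambda$ may be ignited, finitely often in bounded time, and each such
fire uses a new $\omega$. The times and sites may depend on the past and on
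independent randomness, and several ignitions may follow each other at one
instant.

The true model, observed in $\Lambda$, is a driven forest. To see this, follow a
fire step by step. Whenever it reaches an unburnt tree of $\Lambda$, burn the
cluster of that tree within $\Lambda$. Every bond of $\Lambda$ examined so far
then touches an empty site, so the bonds between the remaining trees are still
unexamined if the fire enters again.

Put $T=\kappa\ln r$. We say that a fire {\it closes} $B(b,r)$ if this box is not
an obstacle just before the fire and is one throughout the next $T$ units of
time. Two closings of one box are more than $T$ apart. Each site has no growth
attempt during a time $T$ with probability $r^{-\kappa}$, independently of the
others. If $B(b,r)\subset\Lambda$ is not an obstacle, Lemma 4 and FKG therefore
give, conditionally on the past and on the ignited site,
\begin{equation}
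P(\text{fire closes }B(b,r))\ge
c\,P(\text{fire joins the core to }\partial B(b,r)). \label{close}
\end{equation}
This limits the frequency of large fires, whatever happens outside.

\stm{Lemma 5}{Let $u\in[2,\xp]$ be a power of two, $B(x,4u)\subset\Lambda$ and
$t\ge\ln u$. In any driven forest, the mean number of fires during $[0,t]$ that
start outside $B(x,4u)$ and reach $B(x,u)$ is at most $Ct/\ln u$.}

\pf Let $n(u)$ be the maximum of this mean over $x$. Each such fire burns a tree
of $B(x,u)$, so $n(u)\le Cu^2(1+t)$. This settles bounded $u$. For large $u$ put
$r=u/K$, where $K$ is a power of two given by Lemma 2 for $\epsilon_*$ and
$\eta=1/64$. Consider the boxes $B(b,r)$ of that lemma, translated by $x$. If
the cores of those that are not obstacles were emptied, all would be obstacles.
Whether a fire reaches $B(x,2u)$ is independent of the bonds inside that box.
Thus, for each fire started outside $B(x,4u)$, given the past,
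\[
P(\text{reaches }B(x,u))\le\tfrac1{64}P(\text{reaches }B(x,2u))
+{\sum_b}'P(\text{reaches the core of }B(b,r)),
\]
where the sum is over boxes that are not obstacles. We add this over all fires.
By Eq.~(\ref{close}), the last term contributes at most $CK^2(1+t/T)$. The
boundary of $B(x,2u)$ is covered by 16 boxes $B(y,u/2)$ with
$B(y,2u)\subset B(x,4u)$. Therefore $n(u)\le n(u/2)/4+Ct/\ln u$, and the claim
follows by induction. \eop

Take $\Lambda=B(\ell)$ and a power of two $u\in(\ell/16,\ell/8]$. In the steady
state, $\rho_e$ is the rate at which the origin burns. A fire that has reached
$B(u)$ from outside burns the origin with conditional probability at most
$C\pi(u)$. Hence
\[
\rho_e\le C\frac{\pi(u)}{\ln u}+C\theta\sum_{|z|\le4u}\pi(|z|)^2
\le C\frac{\pi(\ell)}{\ln\ell}+C\theta M(\ell)\pi(\ell).
\]
Here and below, such sums are dominated by their largest scale because
$\pi(u,v)^2\ge cu/v$. Since $\theta M(\ell)\ln\ell\le C$ by Eq.~(\ref{len}),
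this proves Eq.~(\ref{rho}).

We next show that earlier fires have little effect on lengths below $\ell$. As
in \cite{bn}, we replace small burnt clusters by boxes.

\stm{Lemma 6}{Let $H$ be the empty set of a driven forest in $B(\ell)$ at a time
$t\in[3\ln\ell,4\ln\ell]$. Let $\omega$ be independent of $H$, and
$1\le r\le\ell/1000$. Then, for $x\in B(r)$,
\begin{align}
P(\text{a site of $H\cap B(5r)$ has two disjoint open arms to distance $r$ in
$\omega$})&\le C\pi(r,\ell), \label{bb}\\
P(\text{$x$ is connected to distance $2r$ in $\omega$, but not to distance $r$
in $\omega^H$})&\le C\pi(r)\pi(r,\ell). \label{one}
\end{align}}

\pf Let $D$ be the event that, during $[0,t]$, some site of $B(10r)$ has no
growth attempt or a fire of radius above $r$ reaches $B(10r)$. Radii are
measured from the ignited site. With $u$ as above, we treat fires started
outside $B(4u)$ by Lemma 5 and compare the others with percolation clusters:
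\begin{equation}
P(D)\le\frac{Cr^2}{\ell^3}+\frac{Ct}{\ln u}\pi(r,u)
+C\theta t\Big[M(r)+\sum_{20r\le|z|\le4u}\pi(|z|)\pi(r,|z|)\Big]
\le C\pi(r,\ell). \label{D}
\end{equation}
We used that the bracket is at most $CM(\ell)\pi(r,\ell)$ and that
$\theta tM(\ell)\le C$.

Outside $D$, each site of $H\cap B(10r)$ was burnt by a stroke at some $z$ whose
fire had radius at most $r$. Enclose that fire in $B(z,v)$, with $v$ the
smallest possible power of two. The mean number of fires with given $z$ and $v$
is at most $C\theta t\pi(v)$. By the BK inequality, their contribution to
Eq.~(\ref{bb}) is at most
\[
C\theta t\,r^2\sum_v\pi(v)\pi(v,r)^2\le C\theta tM(r)\sum_v\pi(v,r)
\le C\theta tM(r).
\]
For Eq.~(\ref{one}), a self-avoiding open path from $x$ to distance $2r$ must
visit one of these boxes that meets $B(x,r)$. With $d=|z-x|$, this has
probability at most $C\pi(r)\pi(v,d)^2$. The bound is immediate for $d\le8v$.
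For $d>8v$, the path crosses $A(z;v,d/3)$ twice, and also crosses the disjoint
regions $A(x;0,d/2)$ and $A(x;3d/2,2r)$. Summing over $z$ and $v$ gives
$C\pi(r)\theta tM(r)$, and $D$ contributes at most $C\pi(r)P(D)$. Finally,
$\theta tM(r)\le C\pi(r,\ell)$, as in Eq.~(\ref{D}). \eop

We can now finish part (i). The upper bounds in Eq.~(\ref{small}) follow by
comparison with $\omega$, using (a) and (e). For the lower bound on $G(x)$,
consider three events in $\omega^H$: an arm to distance $8|x|$ from the origin,
one from $x$, and a circuit in $A(2|x|,4|x|)$. Together they imply
$x\in{\cal C}$. Let $|x|/\ell$ be small. By Lemma 6 and Markov's inequality,
with probability at least $1/2$ their conditional probabilities given $H$ are at
least $c\pi(|x|)$, $c\pi(|x|)$ and $c$. FKG gives $G(x)\ge c\pi(|x|)^2$.

The number $Y$ of burnt sites in $A(r/2,r)$ then satisfies
$EY\ge c\pi(r)M(r)$, $EY^2\le C\pi(r)M(r)^2$ and $P(Y>0)\le C\pi(r)$. For any
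$y>0$, $EY\le yP(Y>0)+[EY^2P(Y\ge y)]^{1/2}$. Taking $y$ to be a small multiple
of $M(r)$ gives $P(S\ge cM(r))\ge c\pi(r)$. Changing $r$ by a constant factor
yields Eq.~(\ref{small}).

For part (ii) we need obstacles in many places at once, although distant regions
are coupled by fires.

\stm{Lemma 7}{There are $\zeta,p_0>0$ such that the following holds if
$\xp\ge\xt$ and $r=\zeta\xt$. For any $k$ disjoint boxes $B(x_i,\xt)$, the
steady-state probability that none of the $B(x_i,r)$ is an obstacle is at most
$(1-p_0)^k$.}

\pf Here $\ell=\xt$. Consider first one driven forest in $B(\ell)$. Put
$t_1=4\ln\ell$ and let $t\in[t_1-T,t_1]$. The event $X(0,r)$ implies the event
in Eq.~(\ref{bb}). So $B(r)$ is an obstacle at time $t$ with probability at most
$C\pi(r,\ell)/\epsilon_*$. Apply also Eq.~(\ref{one}), with $2r$ in place of
$r$, and take $\zeta$ small. For each site of the core, the probability is then
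at least $c\pi(r)$ that $B(r)$ is not an obstacle and that a stroke at this site
reaches $\partial B(r)$. By Eqs.~(\ref{close}) and (\ref{len}), the mean number
of closings during $[t_1-T,t_1]$ is at least $c\theta TM(r)\ge p_0>0$. There is
at most one, and it leaves an obstacle at time $t_1$. Hence $B(r)$ is an
obstacle at $t_1$ with probability at least $p_0$, for every initial state and
every way of driving.

Let $V_t(H)$ be the supremum, over driven forests started from $H$ at time $t$,
of the probability that $B(r)$ is not an obstacle at $t_1$. We have shown
$V_0\le1-p_0$. The mean of $V_t$ increases neither under a boundary ignition nor
under undriven evolution from $t$ to $t+\Delta$, because either step can be
followed by an almost optimal way of driving.

Now take the product of the $V_t$ over the $k$ boxes in the true model. The
lattice is finite, so in a time $\Delta$ there is at most one growth attempt or
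stroke, except with probability $O(\Delta^2)$. Up to this error, the boxes first
evolve independently without driving, and then undergo a bounded sequence of
boundary ignitions. Each ignition affects one box and uses unexamined bonds.
None of these steps increases the mean of the product. Letting $\Delta\to0$, we
find that its mean at $t_1$ is at most $(1-p_0)^k$. The product equals 1 if no
$B(x_i,r)$ is an obstacle at that time. \eop

Let $n$ be large and $r_1=10n\xt$. To each $b\in r_1\mathbb Z^2$ assign the
$n^2$ centers $x_i=b+3\xt(j,j')$ with $0\le j,j'<n$. Call $b$ {\it deficient} if
fewer than $\beta'n^2$ of their boxes $B(x_i,r)$ are obstacles. Sum the bound of
Lemma 7 over the choices of $(1-\beta')n^2$ boxes at each $b$. For a small
constant $\beta'$, any $k$ given points are then all deficient with probability
at most $e^{-cn^2k}$. If $b$ is not deficient, equal weights in Lemma 1 give
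$I\le C$ by Eq.~(\ref{five}). So $B(b,r_1)$ is an $\epsilon_1$-obstacle, with
$\epsilon_1$ independent of $n$.

Take $K$ from Lemma 2 for $\epsilon_1$ and a small $\eta$, and put $R=Kr_1$. A
path across $A(10R,v)$, where $25R\le v\le N/8$, visits a self-avoiding chain of
$k\ge cv/R$ neighboring boxes $B(y,R)$, $y\in R\mathbb Z^2$, and crosses each
$A(y;R,2R)$. There are at most $C8^k$ chains. Each contains $k/300$ points whose
boxes $B(y,4R)$ are disjoint. Given $H$, the crossings at these points are
independent. Each has probability at most $\eta$ unless $B(y,3R)$ contains a
deficient point. Therefore
\begin{equation}
P(\omega^H\text{ crosses }A(10R,v))\le C8^k(\eta+CK^2e^{-cn^2})^{k/300}
\le Ce^{-cv/\ell}. \label{pei}
\end{equation}
Here we choose first $\eta$, then $K$, then $n$. Finally we set $K_0=10nK$, so
that $\xp\ge K_0\xt$ ensures $R\le\xp$. In the remaining case of (ii), where
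$g>g_c$ and $\xp<K_0\xt$, Eq.~(\ref{pei}) holds with $R=\ell$ by (d).

For $|x|\le100R$, Eq.~(\ref{cut}) follows from arms of $\omega$ in the disjoint
regions $B(|x|/4)$ and $A(x;r,2|x|/3)$. For larger $|x|$, use Eq.~(\ref{pei})
with $v=|x|/4$, together with the independent arms of $\omega$ in $B(\ell)$ and,
if $r<\ell$, in $A(x;r,\ell)$. This gives $C\pi(\ell)\pi(r,\ell)e^{-c|x|/\ell}$.
By (a), it implies Eq.~(\ref{cut}) with a smaller $c$.

Eqs.~(\ref{small}) and (\ref{cut}) give $\xi\asymp\ell$ and the lower bound on
$ES^k$. By Eq.~(\ref{cut}), the radius of ${\cal C}$ lies in
$[j\ell,(j+1)\ell)$ with probability at most $C\pi(\ell)e^{-cj}$ for $j\ge1$. By
the Cauchy--Schwarz inequality and (e), this range contributes at most
$C_k\pi(\ell)M(\ell)^kj^{2k}e^{-cj/2}$ to $ES^k$. Radii below $\ell$ are covered
by (e) directly. Summing over $j$ completes part (ii).

For part (iii), suppose that Eq.~(\ref{cut}) holds with $\xt$ in place of
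$\ell$. Put $r=k\xp$, where $k$ is a large constant. Covering $\partial B(r)$ by
boxes of radius $r/2$ shows that ${\cal C}$ reaches distance $r$ with
probability at most $Ck^{-a}\pi(\xp)$, with $C$ independent of $k$. Now repeat
the proof of Eq.~(\ref{one}) for the true model, with $t=4\ln\xt$ and with
constants that depend on $k$. The supposed bound controls all strokes with
$|z|\ge20r$. So Eq.~(\ref{D}) is replaced by
\[
P(D)\le\frac{Cr^2}{\xt^4}+C_k\theta t\Big[M(r)+\sum_{|z|\ge20r}
\pi(|z|)\pi(r,|z|)e^{-c|z|/\xt}\Big]\le C_k\pi(r,\xt).
\]
The estimate for small fires is unchanged. By (d), ${\cal C}$ therefore reaches
distance $r$ with probability at least $c\pi(\xp)-C_k\pi(r)\pi(r,\xt)$, with $c$
independent of $k$. Taking first $k$ and then $\xt/\xp$ large gives a
contradiction. The theorem is proved.

The logarithm suggests why Eq.~(\ref{old}) differs from Eq.~(\ref{new}). Treat
Eq.~(\ref{main}) as a set of proportionalities, with $\pi$ a pure power. The
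local slopes corresponding to $\lambda_c$, $\nu_c$ and $\gamma_c$ are then
reduced by the factor $1-1/\ln(1/\theta)$. The simulations of \cite{dcs} reached
$\theta=10^{-6}$. Between $\theta=10^{-4}$ and $10^{-6}$ one finds:
\begin{center}
\begin{tabular}{lcccc}
 & $\lambda_c$ & $\nu_c$ & $\gamma_c$ & $1/\delta_c$\\ \hline
Eq.~(\ref{new}) & 1 & 0.527 & 0.945 & 0.055\\
local slope & \ 0.89--0.93\ & \ 0.470--0.489\ & \ 0.84--0.88\ & \ 0.16--0.12\ \\
measured in \cite{dcs} & 0.92(3) & 0.484(2) & 0.84(2) & 0.15(1)
\end{tabular}
\end{center}
All four measured values lie in these ranges. This comparison is only
indicative, since bounds up to constant factors do not determine local slopes.

In summary, the cutoff of the forest-fire model at critical immunity is fixed by
the mass of percolation clusters and by the logarithmic time during which a
burnt cluster obstructs later fires. This behavior holds in a window whose width
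is given by Eq.~(\ref{win}). Part (i) also applies deep in the SOC regime, where
it gives
\[
\limsup_{\theta\to0}\,\limsup_{N\to\infty}\rho_e\le C\pi(\xp)/\ln\xp
\qquad(g<g_c).
\]
The critical forest density thus tends to 1 as $g$ increases to $g_c$. If its
distance from 1 is written as $(g_c-g)^y$, the percolation exponents give
$y\ge5/36$. The relation $y=\nu_{\rm perc}/(\nu_c\delta_c)$ of \cite{dcs},
combined with Eq.~(\ref{new}), predicts equality. We have not proved the
matching lower bound on $\rho_e$, whose analog at $g=0$ is a problem raised in
\cite{bb}. Nor have we shown that limiting scaling functions exist.

The proof uses planarity throughout. The picture behind it suggests that
$s_{\max}\asymp(p/f)/\ln(p/f)$ also holds in other dimensions $d$, provided the
dimensions of a critical cluster and of its pivotal bonds add up to more than
$d$. We leave this as a conjecture.

\end{document}
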